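\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
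\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{Projective tilting modules and socles of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a simple module and $E$ a finite dimensional module over a finite dimensional complex Lie algebra or Lie superalgebra. The module $E\otimes L$ can have infinite length. We prove that it always has an essential socle of finite length. This answers a question of Chen, Coulembier and Mazorchuk, which had been settled for semisimple Lie algebras of type $A$ and for holonomic modules over semisimple Lie algebras. The main tool is a `full projective tilting' module, which we attach to an arbitrary simple module over a reductive Lie algebra. As an application, every simple module over a finite dimensional Lie superalgebra is a quotient of a module induced from a simple module over the even part.
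\end{abstract}

\tableofcontents

\section*{Introduction}

Tensoring with a finite dimensional module $E$ is one of the basic operations on representations of a Lie algebra $\mg$. For semisimple $\mg$ its direct summands are the projective functors classified by Bernstein and Gelfand \cite{BG}. If $L$ is a simple highest weight module or a simple Harish-Chandra module, then $E\otimes L$ has finite length. Stafford \cite{Sta} discovered that this fails for general simple modules, already for $\mathfrak{sl}_2\times\mathfrak{sl}_2$. Being noetherian, $E\otimes L$ still has simple quotients, but it is no longer clear that it has any simple submodule. This paper treats three related matters.

\subsubsection*{Socles of tensor products.}
Chen, Coulembier and Mazorchuk \cite{CCM} asked whether, for semisimple $\mg$, the socle of $E\otimes L$ is always essential and of finite length. They proved this in type $A$, where the Kazhdan--Lusztig cells have a particularly simple structure. Mackaay, Mazorchuk and Miemietz \cite{MMM} proved it in all types when $L$ is holonomic. To our knowledge these are the best results so far. We remove both restrictions, and also the assumption that $\mg$ is semisimple (Theorems~\ref{main} and~\ref{super}).

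\begin{theo}
Let $\mg$ be a finite dimensional complex Lie algebra or Lie superalgebra, $L$ a simple $\mg$-module and $E$ a finite dimensional $\mg$-module.
\begin{enumerate}[(a)]
\item Every non-zero submodule of $E\otimes L$ contains a simple submodule. The socle of $E\otimes L$ has length at most $(\dim E)^2$.
\item A simple module embeds into $E'\otimes L$ for some finite dimensional $E'$ if and only if it is a quotient of $E''\otimes L$ for some finite dimensional $E''$.
\end{enumerate}
\end{theo}

\subsubsection*{Full projective tilting modules.}
Our approach comes from Stroppel's paper \cite{Str}. There, a block of parabolic category $\cO$ and its projective functors are controlled by a single object, the \emph{full projective tilting module} $T$, which is the sum of the indecomposable projective-injective modules. By Irving's theorem \cite{Ir} and adjointness, the simple modules in the socle of any translate of the projective parabolic Verma module are constituents of the head of $T$. This leads to a structure theorem for the functor $\Hom(T,\bullet)$. In the Kac--Moody case $T$ is missing, and \cite{Str} replaces it by a limit.

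For an arbitrary simple module $L$ we have no highest weight structure and no finite length. We show that the category of subquotients of the modules $E\otimes L$ has a full projective tilting module all the same (Theorem~\ref{red}).

\begin{theo}
Let $\mg$ be semisimple and $L$ a simple $\mg$-module. Let $\cX$ be the category of those subquotients of the modules $E\otimes L$ whose generalised central characters lie in a fixed finite set containing that of $L$. There is a projective and injective object $T\in\cX$ with the following properties.
\begin{enumerate}[(a)]
\item The simple submodules of $T$ and the simple quotients of $T$ are the same up to isomorphism. They are exactly the simple objects of $\cX$ which embed into some $E\otimes L$.
\item The algebra $D=\End(T)$ is finite dimensional and self-injective. The functor $\Hom(T,\bullet)$ to right $D$-modules is fully faithful on direct summands of the modules $E\otimes L$.
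\end{enumerate}
\end{theo}

The simple submodules of $E\otimes L$ are found as images of endomorphisms of $T$.

\subsubsection*{Simple modules over Lie superalgebras.}
The question of \cite{CCM} was motivated by the wish to describe the simple modules over a Lie superalgebra $\mg=\mg_{\ov0}\oplus\mg_{\ov1}$ in terms of simple $\mg_{\ov0}$-modules. This was done for superalgebras of type I in \cite{CM} and for $\mathfrak q(n)$ in \cite{CCM}; the holonomic case is treated in \cite{MMM}. We show for every finite dimensional $\mg$ that each simple $\mg$-module is a quotient of a module induced from a simple $\mg_{\ov0}$-module. If $\mg_{\ov0}$ is reductive and acts semisimply on $\mg_{\ov1}$, the classification of simple $\mg$-modules reduces to that of simple modules over $\mg_{\ov0}$ and over certain finite dimensional algebras (Corollary~\ref{class}).

\bigskip

Section~\ref{S1} constructs $T$ for any self-adjoint functor whose powers have only finitely many summands. We obtain it from a limit of normalised powers of the functor, and prove projectivity and injectivity by maximising the ratio of two dimension functions. Neither device is new. A maximal ratio argument was used by Skryabin \cite{Sk} for comodule algebras, and the corresponding result for finite tensor categories is due to Coulembier, Stroi\'nski and Tubbenhauer \cite{CST}. Perron--Frobenius arguments produce projective objects in transitive $2$-representations in \cite{KMMZ}. Our point is that neither transitivity nor finite length has to be assumed.

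Section~\ref{S2} applies this to reductive Lie algebras, using the classification theorem of \cite{BG}. For other Lie algebras that theorem is not available, and simple modules need not be induced from subalgebras. In Section~\ref{S3} we therefore pass to weakly equivariant modules over an algebra of differential operators. For these one can imitate Mackey's induction, which Duflo \cite{Du} and Moeglin and Rentschler \cite{MoR} developed for primitive ideals. Section~\ref{S4} deals with Lie superalgebras.

\section{Self-adjoint functors of finite type}\label{S1}

In this section we construct the full projective tilting object in an abstract setting. The main result is Theorem~\ref{abstract}.

\subsection{Notations and preliminaries}
All algebras, categories and functors are linear over $\mC$. We write $\hom$ for $\dim\Hom$. A subobject is \emph{essential} if it meets every non-zero subobject. A function on the objects of an abelian category is \emph{additive} if it is additive on short exact sequences.

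Let $\cM$ be an essentially small abelian category in which every object is noetherian. Every object then has a Krull dimension in the sense of Gabriel and Rentschler. We use two standard facts (see \cite[Chapter 6]{MR}). The objects of Krull dimension less than an ordinal $\alpha$ form a Serre subcategory. An object $M$ of Krull dimension at most $\alpha$ has finite length $\ell_\alpha(M)$ modulo this subcategory.

\begin{definition}
An endofunctor $F$ of $\cM$ is \emph{self-adjoint of finite type} if it is adjoint to itself (hence exact), and there are finitely many direct summands $\theta_1=\id,\theta_2,\ldots,\theta_s$ of powers of $F$ such that each $F\theta_j$ is a finite direct sum of copies of the $\theta_i$.
\end{definition}

For the rest of this section we fix such an $F$ and a simple object $L$ with $\End(L)=\mC$. Put $Y=\id\oplus F$. This functor is self-adjoint, and each $\theta_i$ is a summand of a power of $Y$. Let $\cX$ be the full subcategory of subquotients of finite direct sums of the objects $Y^nL$. It is abelian and stable under $Y$ and the $\theta_i$.

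Every $Y^nL$ is a direct sum of objects $\theta_jL$. Hence the Krull dimension has a maximum $\alpha$ on $\cX$, attained at some $\theta_jL$. The function
\[
\ell(M)=\sum_{j=1}^s\ell_\alpha(\theta_jM)
\]
on $\cX$ is additive, has values in $\mathbb Z_{\geq0}$, and satisfies $\ell(L)\geq1$. Any $k$ linearly independent morphisms $M\to L$ give an epimorphism $M\to L^{\oplus k}$, and dually. Thus
\begin{equation}\label{finite}
\hom(M,L)\leq\ell(M),\qquad \hom(L,M)\leq\ell(M).
\end{equation}
By adjointness, $\hom(M,Y^nL)$ and $\hom(Y^nL,M)$ are finite for all $M\in\cX$.

\subsection{The limit of the powers of $Y$}

\begin{lemma}\label{limit}
There are a non-empty set $I\subseteq\{1,\ldots,s\}$ and positive real numbers $d$, $c_n$ $(n\geq1)$ and $r_i$ $(i\in I)$ such that $c_{n+1}/c_n\to d$, no $\theta_i$ with $i\in I$ vanishes on $\cX$, and the following holds. Let $M\in\cX$, and let $\phi$ be a function on isomorphism classes which is additive on direct sums and finite on all $\theta_jM$. Then
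\[
\lim_{n\to\infty}\frac{\phi(Y^nM)}{c_n}=\sum_{i\in I}r_i\,\phi(\theta_iM).
\]
\end{lemma}

\begin{proof}
Restrict all functors to $\cX$ and discard the $\theta_i$ which become zero. Choose a matrix $A=(a_{ij})$ with $F\theta_j\cong\bigoplus_i\theta_i^{\oplus a_{ij}}$. Then $Y^n$ is a direct sum of the $\theta_i$ with multiplicity vector $v_n=(1+A)^nv_0$, where $v_0$ is the first basis vector. The supports of the $v_n$ increase, and their union spans an $A$-stable subspace. After discarding the other indices, some $v_k$ has only positive entries.

Let $d-1$ be the spectral radius of $A$. By the Perron--Frobenius theorem it is an eigenvalue with a non-negative eigenvector. Comparing this eigenvector with $v_k$ gives $\|v_n\|\geq\varepsilon d^n$ for some $\varepsilon>0$. All eigenvalues of $1+A$ other than $d$ have modulus less than $d$. By the Jordan decomposition there is therefore an integer $a\geq0$ such that $v_n/(n^ad^n)$ converges to a non-zero vector $(r_i)$. Take $c_n=n^ad^n$ and let $I$ be the support of this vector.
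\end{proof}

We define the \emph{full projective tilting object}
\[
T=\bigoplus_{i\in I}\theta_iL .
\]
The name will be justified by Theorem~\ref{abstract}. Since $Y$ is self-adjoint, Lemma~\ref{limit} gives
\begin{equation}\label{swap}
\sum_{i\in I}r_i\hom(\theta_iM,N)=\sum_{i\in I}r_i\hom(M,\theta_iN)
\quad\text{if $M=L$ or $N=L$.}
\end{equation}
Moreover,
\begin{equation}\label{pos}
\lim_{n\to\infty}\hom(Y^nL,L)/c_n>0 .
\end{equation}
Indeed, let $i\in I$. The exact functor $\theta_i$ is non-zero on $\cX$, so $\theta_iY^kL\neq0$ for some $k$. This object is a summand of some $Y^mL$. Lemma~\ref{limit}, applied to $M=Y^kL$ and $\phi=\hom(\bullet,Y^mL)$, shows that $\hom(Y^{n+k+m}L,L)/c_n$ has a positive limit. That limit is $d^{k+m}$ times the one in \eqref{pos}.

\subsection{Negligible objects}
For $M\in\cX$ put
\[
e(M)=\lim_{n\to\infty}\frac{\ell(Y^nM)}{c_n}=\sum_{i\in I}r_i\,\ell(\theta_iM).
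\]
This function is additive and satisfies $e(YM)=d\,e(M)$. Its non-zero values are at least $\min r_i$. By \eqref{finite} and \eqref{pos} we have $e(L)>0$.

Call $M$ \emph{negligible} if $e(M)=0$. The negligible objects form a Serre subcategory stable under $Y$ and the $\theta_i$. Let $\ov\cX$ be the quotient category and $M\mapsto\ov M$ the quotient functor. The function $e$ descends to $\ov\cX$, so \emph{every object of $\ov\cX$ has finite length}. The functors $Y$ and $\theta_i$ descend as well, together with the adjunction morphisms of $Y$.

By the definition of morphisms in a quotient category,
\begin{equation}\label{lift}
\Hom(M,N)=\Hom(\ov M,\ov N)
\end{equation}
whenever $M$ has no non-zero negligible quotient and $N$ has no non-zero negligible subobject. We call an object \emph{clean} if it has neither. By adjointness, each of the two conditions is preserved by $Y$, and hence by the $\theta_i$. In particular $L$, all $Y^nL$ and $T$ are clean. The object $\ov L$ is simple with $\End(\ov L)=\mC$. It follows as before that morphism spaces from or to $Y^n\ov L$ are finite dimensional, and that \eqref{swap} holds in $\ov\cX$.

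\subsection{Projectivity and injectivity}
The next proposition is the central step of the paper.

\begin{prop}\label{key}
The object $\ov T$ is injective and projective in $\ov\cX$. Every simple object of $\ov\cX$ is both a subobject and a quotient of $\ov T$.
\end{prop}

\begin{proof}
For $X\in\ov\cX$ put
\[
h(X)=\lim_{n\to\infty}\frac{\hom(X,Y^n\ov L)}{c_n}=\sum_{i\in I}r_i\hom(X,\theta_i\ov L).
\]
Then $h(YX)=d\,h(X)$. By left exactness, $h(X)\leq h(X')+h(X/X')$ for every subobject $X'$. A simple object $S$ satisfies $h(S)>0$ if and only if it embeds into $\ov T$. There are finitely many such $S$, and $\ov L$ is one of them by \eqref{pos}. Hence the ratio $h(S)/e(S)$ attains a maximum $\mu>0$ on simple objects, say at $S_0$.

Consider $\delta=\mu e-h$. It is additive on direct sums and satisfies
\[
\delta(X)\geq\delta(X')+\delta(X/X'),\qquad \delta(YX)=d\,\delta(X).
\]
It is non-negative on simple objects, hence on all objects. Therefore the class of objects with $\delta=0$ is closed under subquotients, direct sums and $Y$. It contains $S_0$. Now $S_0$ embeds into some $Y^n\ov L$, so by adjointness $\ov L$ is a quotient of $Y^nS_0$. Thus $\delta(\ov L)=0$, and by the definition of $\cX$ the function $\delta$ vanishes identically.

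We conclude that $h=\mu e$. So $h$ is additive, which forces each of the left exact functors $\Hom(\bullet,\theta_i\ov L)$, $i\in I$, to be exact. Also $h(S)>0$ for every simple $S$, so $S$ embeds into $\ov T$. The same argument in the opposite category of $\ov\cX$ proves the remaining statements.
\end{proof}

\begin{cor}\label{simples}
Every simple object of $\ov\cX$ has the form $\ov{L'}$, where $L'$ is a simple object of $\cX$ which is both a subobject and a quotient of $T$. Every non-zero object of $\cX$ without non-zero negligible subobjects contains such an $L'$.
\end{cor}

\begin{proof}
Let $S\in\ov\cX$ be simple. By Proposition~\ref{key} it is the image of an endomorphism of $\ov T$, which lifts to $T$ by \eqref{lift}. Let $L'$ be the image of the lift. As a subobject and a quotient of $T$ it is clean, and $\ov{L'}\cong S$. If $0\neq N\subseteq L'$, then $\ov N\neq0$. So $L'/N$ is negligible and hence zero. Thus $L'$ is simple.

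If $M\neq0$ has no non-zero negligible subobject, then $\ov M$ contains some $\ov{L'}$. The inclusion lifts to $L'\to M$ by \eqref{lift}.
\end{proof}

To return from $\ov\cX$ to $\cX$ we need one more fact.

\begin{lemma}\label{kill}
For $i\in I$, the functor $\theta_i$ annihilates all negligible objects.
\end{lemma}

\begin{proof}
Let $L'$ be as in Corollary~\ref{simples}. The division algebra $\End(L')$ embeds into the finite dimensional space $\Hom(L',T)$, so it equals $\mC$. By adjointness $L$ is a quotient of some $Y^nL'$. Replacing $L$ by $L'$ therefore changes neither $\cX$ nor the data $I$, $r_i$ and $e$. By Proposition~\ref{key}, $\theta_i\ov{L'}$ is injective.

We claim that every clean $M$ has a finite filtration whose factors are either simple and not negligible, or annihilated by $\theta_i$. We use induction on the length of $\ov M$. If $M\neq0$, choose $L'\subseteq M$ as in Corollary~\ref{simples}, and let $N/L'$ be the largest negligible subobject of $M/L'$. Then $M/N$ is clean. The complex of clean objects
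\[
0\to\theta_iL'\to\theta_iM\to\theta_i(M/N)\to0
\]
becomes split exact in $\ov\cX$. By \eqref{lift} it is split exact in $\cX$. Its homology $\theta_i(N/L')$ therefore vanishes, and the claim follows by induction.

Such filtrations pass to subquotients, so every object of $\cX$ has one. For a negligible object all factors must be of the second kind.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{abstract}
\begin{enumerate}[(a)]
\item The object $T$ is projective and injective in $\cX$.
\item For a simple object $L'$ the following are equivalent: it is a subobject of some $Y^nL$; it is a quotient of some $Y^nL$; it is a subobject of $T$; it is a quotient of $T$. There are finitely many such $L'$ up to isomorphism.
\item Every $Y^nL$ has an essential socle of finite length.
\item The algebra $D=\End(T)$ is finite dimensional and self-injective. The functor $\mathbb V=\Hom(T,\bullet)$ from $\cX$ to right $D$-modules is fully faithful on clean objects, in particular on the $Y^nL$.
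\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $M\in\cX$ have largest negligible subobject $M_0$. For $i\in I$, Lemma~\ref{kill} gives $\theta_iM\cong\theta_i(M/M_0)$, and this has no non-zero negligible subobject. By \eqref{swap} and \eqref{lift},
\[
\sum_{i\in I} r_i\hom(\theta_iL,M)=\sum_{i\in I} r_i\hom(\ov L,\theta_i\ov M)=\sum_{i\in I} r_i\hom(\theta_i\ov L,\ov M).
\]
By Proposition~\ref{key}, the right hand side is additive and vanishes only for negligible $M$. Hence $T$ is projective, and $\Hom(T,M)=0$ implies that $M$ is negligible.

Now let $M_1\subseteq M$ be the sum of the images of all morphisms $T\to M$. It has no non-zero negligible quotient, and $M/M_1$ is negligible by what we have just proved. So $\theta_iM\cong\theta_iM_1$ has no non-zero negligible quotient. The dual of the displayed computation shows that $T$ is injective.

(b) Each of the four conditions implies that $L'$ lies in $\cX$ and is not negligible. Conversely, such an $L'$ satisfies all four by Corollary~\ref{simples}. Finiteness holds because $T$ is noetherian.

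(c) The socle is essential by Corollary~\ref{simples}. It has finite length because $Y^nL$ is noetherian.

(d) We have $D=\End(\ov T)$. By Proposition~\ref{key}, $\Hom(\ov T,\bullet)$ is an equivalence from $\ov\cX$ to the category of finite dimensional right $D$-modules. It sends the injective object $\ov T$ to $D$. Now use \eqref{lift}.
\end{proof}

\begin{ex}
\begin{enumerate}[a.)]
\item Let $\cM$ be the principal block of $\cO$ for $\mathfrak{sl}_2$ and $F$ the translation through the wall. Then $F^2\cong F\oplus F$, so $Y^n\cong\id\oplus F^{\oplus(3^n-1)/2}$. If $L$ is the simple Verma module, only $F$ survives in the limit, and $T=FL$ is the antidominant projective module. The trivial module is negligible.
\item The finite type condition cannot be dropped. Let $\cM$ consist of the finite dimensional rational modules over a Borel subgroup of $SL_2$, let $F=\mC^2\otimes\bullet$, and let $L$ be trivial. The simple subobjects of $Y^nL$ have dominant weights, whereas its simple quotients have antidominant weights. So part (b) fails.
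\end{enumerate}
\end{ex}

\section{The reductive case}\label{S2}

We now apply Theorem~\ref{abstract} to projective functors. For use in Section~\ref{S3} we allow an auxiliary algebra of operators.

\subsection{Projective functors}
Let $\ms$ be a reductive Lie algebra and $Z$ the centre of $\cU(\ms)$. In this section $E$ always denotes a finite dimensional semisimple $\ms$-module. The functors $E\otimes\bullet$ preserve the category of all $\ms$-modules annihilated by an ideal of finite codimension in $Z$ (\cite{Ko}). Their direct summands are the \emph{projective functors}.

We use the following consequence of \cite[Theorem 3.3]{BG}: \emph{for any two central characters there are only finitely many indecomposable projective functors between the corresponding categories of modules with generalised central character, and every projective functor between these categories is a finite direct sum of them.} The reference treats semisimple $\ms$. The centre of $\ms$ only contributes twists by one-dimensional modules.

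Let $\cB$ be any algebra. A $\cB\otimes\cU(\ms)$-module is an $\ms$-module on which $\cB$ acts by endomorphisms. Hence projective functors, and natural transformations between them, also act on $\cB\otimes\cU(\ms)$-modules.

\subsection{The category generated by a simple module}
Let $L$ be a simple $\cB\otimes\cU(\ms)$-module such that $\End(L)=\mC$ and all $E\otimes L$ are noetherian. Both conditions are automatic for $\cB=\mC$.

Let $\cX_L$ be the category of subquotients of the modules $E\otimes L$. Let $[L]$ be the set of isomorphism classes of simple quotients of the modules $E\otimes L$. For a finite set $\Lambda$ of central characters containing that of $L$, let $\cX_L^\Lambda$ be the direct summand of $\cX_L$ on which the generalised central characters lie in $\Lambda$.

\begin{theorem}\label{red}
\begin{enumerate}[(a)]
\item Every $E\otimes L$ has an essential socle of finite length. A simple module embeds into some $E\otimes L$ if and only if it belongs to $[L]$.
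\item Every $L'\in[L]$ has a projective cover $P(L')$ in $\cX_L$. It is injective in $\cX_L$, and it is a direct summand of some $E\otimes L$. The space $\Hom(P(L'),M)$ is finite dimensional for all $M\in\cX_L$.
\item Only finitely many $L'\in[L]$ lie in $\cX_L^\Lambda$. Let $T^\Lambda$ be the direct sum of their projective covers. These $L'$ are also the simple submodules of $T^\Lambda$. The algebra $\End(T^\Lambda)$ is self-injective, and the functor $\Hom(T^\Lambda,\bullet)$ to its right modules is fully faithful on those summands of the modules $E\otimes L$ which lie in $\cX_L^\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\Lambda$. Let $\theta_2,\ldots,\theta_s$ be the indecomposable projective functors with source and target characters in $\Lambda$. Choose a self-dual $E_0$ such that all of them are summands of $E_0\otimes\bullet$. Let $F$ be the endofunctor of $\cX_L^\Lambda$ obtained by tensoring with $E_0$ and projecting. It is self-adjoint, and of finite type by the result of \cite{BG} quoted above.

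The $\Lambda$-component of any $E\otimes L$ is a direct sum of modules $\theta_jL$. So the category $\cX$ of Section~\ref{S1} is $\cX_L^\Lambda$. The object $T$ is projective and injective in $\cX_L^\Lambda$, hence in $\cX_L$. An indecomposable summand of $T$ is noetherian and projective and has a local endomorphism ring. It is therefore the projective cover of its unique simple quotient. By Theorem~\ref{abstract}(b), $T$ and $T^\Lambda$ have the same indecomposable summands.

Every object of $\cX_L$ lies in some $\cX_L^\Lambda$, so all statements follow from Theorem~\ref{abstract} and \eqref{finite}.
\end{proof}

For $\cB=\mC$ this answers the question of \cite{CCM} and proves the second theorem of the introduction.

\section{Arbitrary Lie algebras}\label{S3}

We deduce the general case from Theorem~\ref{red} by induction. The induction runs in a larger class of categories, in which a group shrinks while an algebra stays fixed.

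\subsection{Equivariant modules}
Let $G$ be a linear algebraic group, not necessarily connected, and put $\md=[\Lie G,\Lie G]$. Let $\cA$ be a left noetherian algebra of at most countable dimension on which $G$ acts rationally by automorphisms. We assume given a $G$-equivariant linear map $\iota:\md\to\cA$ such that
\[
[\iota(x),a]=x\cdot a\qquad(x\in\md,\ a\in\c A),
\]
where the right hand side is the derivative of the action. These data restrict to any closed subgroup of $G$.

Let $\cM(G)$ be the category of finitely generated $\cA$-modules $M$ with a rational $G$-action satisfying $g(am)=g(a)g(m)$. Its objects are noetherian. The endomorphism ring of a simple object is a division algebra of at most countable dimension, and hence equals $\mC$. If $E$ is a finite dimensional rational $G$-module, then $E\otimes M\in\cM(G)$, where $G$ acts diagonally and $\cA$ acts on the second factor.

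Write $x_M$ for the operator on $M$ by which $x\in\Lie G$ acts. For $x\in\md$ put
\[
\sigma(x)=x_M-\iota(x).
\]
These operators commute with $\cA$ and satisfy $g\sigma(x)g^{-1}=\sigma(\operatorname{Ad}_gx)$. Hence
\[
[\sigma(x),\sigma(y)]=[x_M,\sigma(y)]=\sigma([x,y]),
\]
so $\sigma$ is an action of $\md$. It preserves all subobjects and commutes with all morphisms. On $E\otimes M$ it is the tensor product action.

\begin{theorem}\label{equivariant}
Let $L\in\cM(G)$ be simple, $E$ a finite dimensional rational $G$-module, and $N$ a non-zero subobject of $E\otimes L$. Then there are a finite dimensional rational $G$-module $E'$ and a morphism $E'\otimes L\to N$ with simple image.
\end{theorem}

The proof is by induction on $\dim G$ and occupies the next three subsections. We note once and for all that $E'$ can be taken simple: pass to the first factor of a composition series of $E'$ at which the morphism is non-zero.

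\subsection{First reductions}
\emph{We may assume that $G$ is connected.} Suppose the theorem holds for the identity component $G^\circ$. Choose a maximal subobject of $L$ in $\cM(G^\circ)$. The intersection of its finitely many $G$-translates is zero. So $L=\bigoplus_jL_j$ is a finite direct sum of simple objects of $\cM(G^\circ)$.

Some non-zero $G^\circ$-subobject of $N$ embeds into one of the $E\otimes L_j$. Hence $N$ contains a simple object $L''$ of $\cM(G^\circ)$ which is a quotient of $E''\otimes L$ for a $G^\circ$-module $E''$. The sum of the $G$-translates of $L''$ has finite length, so it contains a simple object $L'$ of $\cM(G)$. Then $L'$ contains a copy of a translate of $L''$ and, being $G$-stable, a copy of $L''$. Frobenius reciprocity gives a non-zero morphism $(\Ind_{G^\circ}^GE'')\otimes L\to L'$.

\emph{We may assume that $G=(S\times G_1)\ltimes R_u$,} where $S$ is semisimple and simply connected, $G_1$ is a torus and $R_u$ is unipotent. Indeed, a connected $G$ is the quotient of such a group $\tilde G$ by a finite central subgroup $\Gamma$. The category $\cM(G)$ is a full subcategory of $\cM(\tilde G)$ closed under subquotients. A $\tilde G$-module $E'$ as in the theorem can be replaced by its $\Gamma$-invariants.

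\emph{We may assume that $E$ is simple.} For a submodule $E_1\subset E$, either $N$ meets $E_1\otimes L$ or it embeds into $(E/E_1)\otimes L$.

\medskip
We make these assumptions and put $\mn=\md\cap\Lie R_u$. Let $\ov\mn\subseteq\End_\mC(L)$ be the image of $\mn$ under $\sigma$, and let $W$ be the unital associative algebra it generates. The group $G$ acts rationally on both by conjugation.

Let $\cM'\subseteq\cM(G)$ be the full subcategory of subquotients of the objects $V\otimes L$, where $V$ is a finite dimensional rational module on which $R_u$ acts trivially. All simple $V$ have this property. As an $\mn$-module via $\sigma$, the object $V\otimes L$ is a direct sum of copies of $L$. Therefore $W$ acts on all objects of $\cM'$. This action is $G$-equivariant and commutes with $\cA$ and with all morphisms.

There are two cases.

\subsection{Restriction to a stabiliser}
Assume that $\ov\mn$ has a $G$-stable abelian subalgebra which is not contained in $\mC\id_L$. It generates a finitely generated commutative $G$-stable subalgebra $C\neq\mC$ of $W$.

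For an ideal $J\subseteq C$ write $M^J=\{m\in M\mid Jm=0\}$. If $J$ is $G$-stable, then $JM$ and $M^J$ are subobjects of $M\in\cM'$. Since $L$ is simple and $C$ acts faithfully on it,
\begin{equation}\label{ideal}
JL=L\quad\text{and}\quad L^J=0\qquad\text{for all $G$-stable ideals $J\neq0$.}
\end{equation}

\begin{lemma}\label{orbit}
The ring $C$ is a domain, and $G$ has a dense open orbit on $\operatorname{Spec}C$.
\end{lemma}

\begin{proof}
The minimal primes of $C$ are $G$-stable, because $G$ is connected. A product of their powers is zero, so by \eqref{ideal} one of them is zero.

Let $f$ be a $G$-invariant element of the fraction field of $C$. The ideal $J=\{c\in C\mid cf\in C\}$ is non-zero and $G$-stable. Define a map from $L=JL$ to itself by
\[
\sum_j c_jm_j\mapsto\sum_j(c_jf)m_j\qquad(c_j\in J,\ m_j\in L).
\]
If the left hand sum is zero, then the right hand sum lies in $L^J=0$. So the map is well defined. It is an endomorphism in $\cM(G)$, hence a scalar $t$. Then $J(f-t)\subseteq C$ annihilates $L$, so $f=t$. By Rosenlicht's theorem \cite{Ro}, an irreducible $G$-variety without non-constant invariant rational functions has a dense open orbit.
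\end{proof}

Let $O$ be this orbit, $\mathfrak m\subset C$ the maximal ideal of a point of $O$, and $H$ its stabiliser. Since $C\neq\mC$, we have $\dim H<\dim G$. From now on $J$ denotes the ideal of the complement of $O$; thus $J=C$ if the complement is empty. Taking the fibre defines a functor
\[
\Phi:\cM'\to\cM(H),\qquad \Phi M=M/\mathfrak mM .
\]
It commutes with tensoring by $G$-modules on which $R_u$ acts trivially.

\begin{lemma}\label{fibre}
\begin{enumerate}[(a)]
\item The functor $\Phi$ is exact, and $\Phi M=0$ if and only if a power of $J$ annihilates $M$.
\item Every subobject of $\Phi M$ is the image under $\Phi$ of a subobject of $M$.
\item If $JM=M$ and $(M')^J=0$, then every morphism $\Phi M\to\Phi M'$ comes from a morphism $M\to M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $M$ as a $G$-equivariant quasi-coherent sheaf on $\operatorname{Spec}C$. Taking the fibre is an equivalence from such sheaves on $O=G/H$ to rational $H$-modules. The sheaf with fibre $X$ has space of sections $\ind_H^GX$. Restriction to $O$ is the $C$-linear map
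\[
\eta:M\to\ind_H^G\Phi M,\qquad \eta(m)(g)=g^{-1}m+\mathfrak mM .
\]
Its kernel and cokernel are supported off $O$, so each of their elements is annihilated by a power of $J$. For $X\in\cM(H)$, let $\cA$ act on $\ind_H^GX$ by $(a\varphi)(g)=g^{-1}(a)\varphi(g)$. This action commutes with $C$, and $\eta$ is $\cA$-linear.

Part (a) follows, because $M$ is finitely generated over $\cA$ and $\cA$ commutes with $J$. For (b), let $X\subseteq\Phi M$ be a subobject. Then $\eta^{-1}(\ind_H^GX)$ is a subobject of $M$. Over $O$ it agrees with $\ind_H^GX$, so its fibre is $X$.

For (c), a morphism $\Phi M\to\Phi M'$ induces a map $M\to\ind_H^G\Phi M'$ compatible with $\cA$, $C$ and $G$. Since $(M')^J=0$, the object $M'$ embeds into the target via $\eta$. The image of $M$ in the cokernel is finitely generated over $\cA$, so it is annihilated by a power of $J$. It vanishes because $JM=M$.
\end{proof}

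We can now prove Theorem~\ref{equivariant} in the present case. By \eqref{ideal} and Lemma~\ref{fibre}(a),(b), the object $\Phi L$ is simple. Also $N^J=0$, so $\Phi N$ is a non-zero subobject of $E\otimes\Phi L$. By induction there are a simple rational $H$-module $V$ and a morphism $V\otimes\Phi L\to\Phi N$ with simple image.

The orbit $O$ is quasi-affine, so the equivariant vector bundle with fibre $V$ is generated by its global sections. Thus $V$ is a quotient, as an $H$-module, of a finite dimensional rational $G$-module $E'$. Passing to a composition factor, we may assume that $E'$ is simple. Then $E'\otimes L\in\cM'$, and we have a morphism $\Phi(E'\otimes L)\to\Phi N$ with simple image.

By Lemma~\ref{fibre}(c) it lifts to $E'\otimes L\to N$. The image $L'$ of the lift satisfies $JL'=L'$ and $(L')^J=0$, and $\Phi L'$ is simple. If $K\subseteq L'$ is a non-zero subobject, then $\Phi K\neq0$, hence $\Phi(L'/K)=0$, and hence $K=L'$. So $L'$ is simple, as required.

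\subsection{The Heisenberg case}
Assume now that every $G$-stable abelian subalgebra of $\ov\mn$ lies in $\mC\id_L$. This includes the case $\dim G=0$, and no induction hypothesis will be needed.

Suppose that $\ov\mn\neq0$. Then its centre is $\mC\id_L$. If its nilpotency class were $c\geq3$, the $(c-1)$-st term of its lower central series would be abelian of dimension at least two, which is excluded. Hence $\ov\mn=V\oplus\mC\id_L$ for an $S$-stable subspace $V$ on which the bracket is a symplectic form. Since the Weyl algebra of $V$ is simple, it is isomorphic to $W$. If $\ov\mn=0$ we put $V=0$.

In either case the centre of $W$ is $\mC$. Let $\ms=\Lie S\subseteq\md$. The quadratic elements of the Weyl algebra give a homomorphism of Lie algebras
\[
\omega:\ms\to\mathfrak{sp}(V)\to W\qquad\text{with}\qquad[\omega(x),w]=x\cdot w\quad(w\in W).
\]
On any $M\in\cM'$ put
\[
\tau(x)=\sigma(x)-\omega(x)\qquad(x\in\ms).
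\]
These operators commute with $\cA$ and with $W$. Hence $[\tau(x),\tau(x')]=[\sigma(x),\tau(x')]=\tau([x,x'])$, and $\tau$ is an action of $\ms$.

Let $\mr=\Lie(G_1\ltimes R_u)$. We claim that $\tau(x)$ also commutes with $y_M$ for $y\in\mr$. Since $[y,x]\in\mn$, the commutator
\[
[y_M,\tau(x)]=\sigma([y,x])-y\cdot\omega(x)
\]
is given by an element of $W$ which does not depend on $M$. We compute it on $M=L$. There $\tau(x)$ centralises $W$ and $y_L$ normalises $W$, so the element is central in $W$. It is thus a scalar $\lambda_y(x)$. The Jacobi identity shows that $\lambda_y$ vanishes on $[\ms,\ms]=\ms$. This proves the claim.

Let $\cB$ be the smash product of $\cA$ with $\cU(\mr)$. We have made every $M\in\cM'$ into a $\cB\otimes\cU(\ms)$-module, with $\ms$ acting by $\tau$. The original structure can be recovered from this one. The operators $\sigma(y)=y_M-\iota(y)$, $y\in\mn$, are given by elements of $\cB$, hence so is the action of $W$, and
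\[
x_M=\tau(x)+\omega(x)+\iota(x)\qquad(x\in\ms).
\]
As $G$ is connected, subobjects and morphisms in $\cM'$ are therefore the same as $\cB\otimes\cU(\ms)$-submodules and homomorphisms. Every finite dimensional $\ms$-module is a $G$-module via $G\to S$. Tensoring with it in $\cM'$ agrees with the tensor product of Section~\ref{S2}.

Write the simple $G$-module $E$ as $E_0\otimes\chi$, with an $S$-module $E_0$ and a character $\chi$ of $G_1$. The object $\chi\otimes L\in\cM'$ is simple and satisfies the assumptions of Theorem~\ref{red}. By part (a) of that theorem, $N\subseteq E_0\otimes(\chi\otimes L)$ contains a simple quotient of $E_1\otimes\chi\otimes L$ for some $S$-module $E_1$. This completes the proof of Theorem~\ref{equivariant}.\qed

\subsection{The socle theorem}
We first record the bound on lengths, which is elementary.

\begin{lemma}\label{bound}
Let $\mg$ be a finite dimensional Lie algebra or Lie superalgebra, $L$ a simple and $E$ a finite dimensional $\mg$-module. Every semisimple submodule or quotient of $E\otimes L$ has length at most $(\dim E)^2$.
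\end{lemma}

\begin{proof}
We use the Gelfand--Kirillov dimension and the multiplicity $\mult$ over the enveloping algebra of the even part. Tensoring a good filtration with $E\neq0$ gives a good filtration. So tensoring preserves the dimension and multiplies $\mult$ by $\dim E$.

Let $L'$ be a simple submodule or quotient of $E\otimes L$. By adjointness $L$ is a quotient or submodule of $E^*\otimes L'$. Hence $L$ and $L'$ have the same dimension, and $\mult L'\geq\mult L/\dim E$. The claim follows from the additivity of the multiplicity.
\end{proof}

\begin{theorem}[The Socle Theorem]\label{main}
Let $\mg$ be a finite dimensional complex Lie algebra, $L$ a simple and $E$ a finite dimensional $\mg$-module. Then $E\otimes L$ has an essential socle, of length at most $(\dim E)^2$. A simple module embeds into some $E'\otimes L$ if and only if it is a quotient of some $E''\otimes L$, where $E'$ and $E''$ are finite dimensional.
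\end{theorem}

\begin{proof}
By Ado's theorem, $E$ is a summand of a faithful finite dimensional module $V$. Let $G\subseteq GL(V)$ be the smallest algebraic subgroup whose Lie algebra contains $\mg$. It is connected and preserves $E$. Moreover $\md=[\Lie G,\Lie G]=[\mg,\mg]$ by \cite[Corollary 7.9]{Bo}.

Let $\cA$ be the algebra of differential operators on $G$ generated by $\mC[G]$ and the left invariant vector fields belonging to $\mg$. By the PBW theorem $\cA=\mC[G]\otimes\cU(\mg)$ as a vector space. Its associated graded algebra is commutative and finitely generated, so $\cA$ is noetherian. The group $G$ acts on $\cA$ by left translations, and $\cA^G=\cU(\mg)$.

For $x\in\md$, the derivative of this action is the commutator with a right invariant vector field $\iota(x)$. At a point $g$ this field agrees with the left invariant field belonging to $-\operatorname{Ad}_{g^{-1}}x\in\md\subseteq\mg$. Hence $\iota(x)\in\cA$, and we are in the situation of Theorem~\ref{equivariant}.

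Any $G$-equivariant $\mC[G]$-module $X$ satisfies $X=\mC[G]\otimes X^G$. Therefore
\[
M\mapsto\cA\otimes_{\cU(\mg)}M=\mC[G]\otimes M
\]
is an equivalence from finitely generated $\mg$-modules to $\cM(G)$, with inverse $X\mapsto X^G$. For a finite dimensional rational $G$-module $E'$, evaluation at $1\in G$ is an isomorphism of $\mg$-modules
\[
(E'\otimes\mC[G]\otimes M)^G\cong E'\otimes M .
\]
So the equivalence commutes with tensor products.

By Theorem~\ref{equivariant}, every non-zero submodule of $E\otimes L$ contains a simple quotient of some $E''\otimes L$. Together with Lemma~\ref{bound}, this proves the first statement and one implication of the second.

Conversely, let $L'$ be a simple quotient of $E''\otimes L$. Then $L$ embeds into $(E'')^*\otimes L'$. By the implication already proved, $L$ is a quotient of some $E_1\otimes L'$. So $L'$ embeds into $E_1^*\otimes L$.
\end{proof}

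The relation ``$L'$ is a quotient of $E\otimes L$ for some finite dimensional $E$'' on simple modules is clearly reflexive and transitive. We have just shown that it is symmetric. We call its equivalence classes \emph{translation classes}. Since $E$ can be taken simple, for reductive $\mg$ the class of $L$ is the set $[L]$ of Section~\ref{S2}. We use this notation in general.

\section{Lie superalgebras}\label{S4}

In this last section we extend the Socle Theorem to Lie superalgebras and apply it to their simple modules.

\subsection{Induction and restriction}
Let $\mg=\mg_{\ov0}\oplus\mg_{\ov1}$ be a finite dimensional Lie superalgebra and $m=\dim\mg_{\ov1}$. All modules, including those over $\mg_{\ov0}$, are now $\mathbb Z/2$-graded, and morphisms are even. Translation classes and the categories $\cX_L$ are understood to be closed under change of parity.

The restriction functor $\Res$ to $\mg_{\ov0}$ has a left adjoint $\Ind$ and a right adjoint $\Coind$. The PBW theorem gives
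\[
\Res\Ind M\cong{\textstyle\bigwedge}\mg_{\ov1}\otimes M,\qquad
\Res\Coind M\cong({\textstyle\bigwedge}\mg_{\ov1})^*\otimes M .
\]

\begin{theorem}\label{super}
Let $S$ be a simple $\mg$-module.
\begin{enumerate}[(a)]
\item The module $\Res S$ has an essential socle, of length at most $4^m$. All its simple submodules and simple quotients lie in a single translation class.
\item The module $S$ is a quotient of $\Ind L$ for a simple $\mg_{\ov0}$-module $L$. For each simple $L$, the module $\Ind L$ has at least one and at most $4^m$ simple quotients up to isomorphism.
\item The Socle Theorem holds for $\mg$. The assignment in (a) induces a bijection between the translation classes of $\mg$ and those of $\mg_{\ov0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The module $\Res S$ is finitely generated, so it has a simple quotient $L$. For any such $L$ we have $S\subseteq\Coind L$. By Theorem~\ref{main}, $\Res S$ has an essential socle of length at most $4^m$ whose constituents lie in $[L]$. In particular $[L]$ does not depend on the choice of $L$. We say that $S$ \emph{lies over} $[L]$.

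(b) Take for $L$ a simple submodule of $\Res S$. For the second statement, $\Ind L$ is finitely generated and non-zero, so it has a simple quotient. If it has $k$ non-isomorphic ones, it surjects onto their direct sum. Then $\bigwedge\mg_{\ov1}\otimes L$ has a semisimple quotient of length $k$, and Lemma~\ref{bound} gives $k\leq4^m$.

(c) Let $E$ be a finite dimensional $\mg$-module and $L$ a simple quotient of $\Res S$. Then $\Res(E\otimes S)$ embeds into $\Res E\otimes(\bigwedge\mg_{\ov1})^*\otimes L$. So its socle $\Sigma$ is essential and of finite length, with constituents in $[L]$.

Let $N\subseteq E\otimes S$ be a non-zero $\mg$-submodule. Choose a non-zero $\mg$-submodule $N'\subseteq N$ for which $N'\cap\Sigma$ has minimal length. Every non-zero $\mg$-submodule of $N'$ then contains $N'\cap\Sigma\neq0$. Hence $N'\cap\Sigma$ generates a simple $\mg$-module. The socle of $E\otimes S$ is thus essential, and Lemma~\ref{bound} bounds its length.

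Every simple submodule of $E\otimes S$ meets $\Sigma$, so it lies over $[L]$. By adjointness the same holds for every simple quotient. Conversely, let $S'$ be any simple $\mg$-module lying over $[L]$. A simple submodule of $\Res S'$ is a quotient of $E_0\otimes L$, and hence of $E_0\otimes\Res S$, for a finite dimensional $\mg_{\ov0}$-module $E_0$. This gives a non-zero morphism
\[
(\Ind E_0)\otimes S\cong\Ind(E_0\otimes\Res S)\to S' .
\]
Interchanging $S$ and $S'$ and using adjointness, we see that $S'$ also embeds into some $E'\otimes S$.

So the translation class of $S$ consists exactly of the simple modules lying over $[L]$. By (b), every translation class of $\mg_{\ov0}$ occurs.
\end{proof}

\subsection{The classification of simple modules}
Assume finally that $\mg_{\ov0}$ is reductive and acts semisimply on $\mg_{\ov1}$. This covers all classical simple Lie superalgebras, including $\mathfrak{osp}(k|2n)$, $F(4)$ and $G(3)$. For a simple $\mg_{\ov0}$-module $L$, let $P(L)$ be its projective cover in $\cX_L$ from Theorem~\ref{red}. Put
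\[
B_L=\End_\mg(\Ind P(L)).
\]

\begin{cor}\label{class}
The algebra $B_L$ is finite dimensional, and there is a bijection of isomorphism classes
\[
\begin{array}{cc}
\big\{\text{simple $\mg$-modules over $[L]$ with $L$ as a $\mg_{\ov0}$-subquotient}\big\}&S\\
\updownarrow\text{\small 1:1}&\downarrow\\
\big\{\text{simple right $B_L$-modules}\big\}&\Hom_{\mg_{\ov0}}(P(L),\Res S).
\end{array}
\]
Every simple $\mg$-module occurs in the upper set for some $L$.
\end{cor}

\begin{proof}
Let $\mathcal Y$ be the category of $\mg$-modules whose restriction lies in $\cX_L$. It is abelian and its objects are noetherian. It contains $P=\Ind P(L)$ and, by Theorem~\ref{super}, all simple modules over $[L]$.

On $\mathcal Y$ we have $\Hom_\mg(P,M)=\Hom_{\mg_{\ov0}}(P(L),\Res M)$. By Theorem~\ref{red}(b) this functor is exact and has finite dimensional values. It is non-zero on $M$ exactly if $L$ is a subquotient of $\Res M$. Since $\Res P$ is a summand of some $E\otimes L$, every simple quotient of $P$ lies over $[L]$. So the upper set consists of the simple quotients of the projective object $P$.

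Each indecomposable summand of $P$ has a local endomorphism ring, and is therefore the projective cover of its unique simple quotient. Hence $\Hom_\mg(P,\bullet)$ matches the simple quotients of $P$ with the simple right $\End_\mg(P)$-modules. The last statement is Theorem~\ref{super}(a).
\end{proof}

\end{document}
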